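\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\tr}{\mathfrak t}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spin}{Spin}

\title{Voisin's Conjecture on Constant Cycle Subvarieties\\ and Finite-Dimensional Motives}
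\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voisin conjectured that on a projective hyper-K\"ahler manifold the cycle class map is injective on the ring generated by the subvarieties of codimension $i$ that are fibered in constant cycle subvarieties of dimension $i$. We prove this for all generalized Kummer varieties, with divisors and Chern classes added to the generators. For the Hilbert schemes of a K3 surface, we show that the conjecture implies that the motive of the surface is finite-dimensional, and we deduce the converse from recent results on the Hodge conjecture. On an arbitrary projective hyper-K\"ahler manifold, we prove that homologically trivial linear combinations of such subvarieties have torsion Abel--Jacobi invariant. We also show that the conjectures of Kimura--O'Sullivan and Hodge--Grothendieck force homologous constant cycle Lagrangian subvarieties to be rationally equivalent.
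\end{abstract}

\section{Introduction}

We work over $\C$. Chow groups and cohomology groups have rational coefficients unless we say otherwise.

\subsection{Constant cycle subvarieties}

Let $X$ be a projective hyper-K\"ahler manifold of dimension $2n$. A closed subset of $X$ is \emph{constant cycle} if all its points have the same class in $CH_0(X)$. Let $S_iX$ be the set of points whose orbit under rational equivalence has dimension at least $i$.

\begin{theorem}[Voisin {\cite[Theorem 0.7]{Voi16}}]
The set $S_iX$ has dimension at most $2n-i$. Every subvariety $Z\subset S_iX$ of dimension $2n-i$ admits a dominant rational map $Z\dashrightarrow B$ whose general fibers are $i$-dimensional constant cycle subvarieties of $X$.
\end{theorem}

\begin{definition}
A \emph{Voisin subvariety} of codimension $i$ is an irreducible subvariety of codimension $i$ admitting such a rational map. We write $C^i(X)\subset CH^i(X)$ for the span of their classes.
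\end{definition}

Uniruled divisors are Voisin subvarieties of codimension $1$. Those of codimension $n$ are the constant cycle Lagrangian subvarieties.

\subsection{Conjectures of Beauville and Voisin}

Beauville \cite{Bea07} predicted that the subring of $CH^*(X)$ generated by divisors injects into cohomology. Voisin first added the Chern classes \cite{Voi08}, and later proposed the following statement.

\begin{conjecture}[Voisin \cite{Voi16}]\label{ConjRing}
The cycle class map is injective on the subring of $CH^*(X)$ generated by $\bigoplus_iC^i(X)$.
\end{conjecture}

\begin{conjecture}[Voisin \cite{Voi16}; a special case]\label{ConjLag}
Two constant cycle subvarieties of dimension $n$ in $X$ with the same cohomology class are equal in $CH^n(X)$.
\end{conjecture}

The generators in Conjecture~\ref{ConjRing} are specified by a property of their points, and there is no list of them. Conjecture~\ref{ConjLag} is the starting point of Chapter 2 of Bai's thesis \cite{Bai}. There it is shown that the statement becomes false if ``constant cycle'' is weakened to ``Lagrangian'': generalized Kummer varieties contain homologous Lagrangian subvarieties that are separated by the Abel--Jacobi map.

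For generalized Kummer varieties, the conjecture on divisors and Chern classes is a theorem of Fu \cite{Fu15}. Lin \cite{Lin16} described the zero-cycles supported on the sets $S_iX$. Building on O'Sullivan's work \cite{OS11}, Fu and Vial \cite{FV20} constructed a subring of \emph{distinguished cycles} that injects into cohomology. For Hilbert schemes of K3 surfaces, Beauville's conjecture is a theorem of Maulik and Negu\c t \cite{MN22}. These results do not determine the Chow class of an arbitrary Voisin subvariety.

\subsection{Main results}

\begin{theoremA}
Let $A$ be any abelian surface and let $X=K_n(A)$ be its generalized Kummer variety of dimension $2n$. The cycle class map is injective on the subring of $CH^*(X)$ generated by divisors, Chern classes and Voisin subvarieties of all codimensions. In particular, Conjectures~\ref{ConjRing} and~\ref{ConjLag} hold for $X$.
\end{theoremA}

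For Beauville's other series of examples, Conjecture~\ref{ConjRing} turns out to be a reformulation of the Kimura--O'Sullivan conjecture for K3 surfaces.

\begin{theoremB}
Let $S$ be a projective K3 surface. The following are equivalent.
\begin{itemize}
\item[(i)] For every $n$, the cycle class map is injective on the subring of $CH^*(S^{[n]})$ generated by divisors, Chern classes and Voisin subvarieties.
\item[(ii)] For some $n\geq1176$, the cycle class map is injective on $C^n(S^{[n]})$.
\item[(iii)] The Chow motive of $S$ is finite-dimensional.
\end{itemize}
\end{theoremB}

The implication (iii)$\Rightarrow$(i) relies on two recent preprints, quoted as Theorem~\ref{ThmKS} below. The other implications, and Theorems A and C, do not use them. The closest earlier result is due to Yin \cite{Yin15}, who characterized (iii) by the relations among diagonals and divisors on the powers $S^k$. Our proof of (ii)$\Rightarrow$(iii) realizes a weighted form of the same determinantal relation by constant cycle Lagrangian subvarieties.

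The last theorem makes no assumption on the deformation type.

\begin{theoremC}
Let $X$ be a projective hyper-K\"ahler manifold.
\begin{itemize}
\item[(i)] Every homologically trivial element of $C^i(X)$ has zero Abel--Jacobi invariant in $J^{2i-1}(X)\otimes\Q$.
\item[(ii)] If the motive of $X$ is finite-dimensional and the generalized Hodge conjecture is true, then Conjecture~\ref{ConjLag} holds for $X$.
\end{itemize}
\end{theoremC}

By (i), the obstruction found in \cite{Bai} never occurs for constant cycle subvarieties. Further unconditional cases of Conjecture~\ref{ConjLag} are given in Corollary~\ref{CorModuli}. We do not prove Conjecture~\ref{ConjRing} for all hyper-K\"ahler manifolds. By Theorem B, doing so would prove that every K3 surface has finite-dimensional motive.

\subsection{Organization of the paper}

The idea is to find a linear equation in Chow groups that every Voisin subvariety satisfies. A Voisin subvariety $Z$ of codimension $i$ satisfies $\sigma^{n-i+1}\cdot[Z]=0$ in cohomology, where $\sigma$ is the symplectic form. In Section~\ref{SecEquation} we lift this equation to Chow motives. Its solutions lie in a direct summand of the motive of $X$ of Hodge coniveau at least $i$. We show that cycles of codimension $i$ in such a summand are detected by cohomology.

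Section~\ref{SecMotives} contains the necessary facts about motives. Theorems A, B and C are proved in Sections~\ref{SecA}, \ref{SecB} and~\ref{SecC}.

\subsection{Notations}

We write $q$ for the Beauville--Bogomolov--Fujiki form, $h$ for an ample class, and $T\subset H^2(X)$ for the transcendental part. It is a simple Hodge structure, of dimension $\delta\geq2$. We use the following standard facts \cite{LL97,Ver96}.
\begin{itemize}
\item[(H1)] The group $G=\Spin(T)$ acts on $H^*(X)$ by graded ring automorphisms. The operator $p-p'$ on $H^{p,p'}(X)$ is given by an element of the complexified Lie algebra of $G$.
\item[(H2)] Let $a\in H^2(X,\C)$. If $q(a)=0$, then $a^{n+1}=0$. If $q(a)\neq0$, then $a$ satisfies the hard Lefschetz theorem.
\item[(H3)] For $p\leq n$, multiplication by $\sigma^{n-p}$ is injective on $H^{p,p'}(X)$.
\end{itemize}

\section{Motives of large coniveau}\label{SecMotives}

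\subsection{Kernels of correspondences}

Our Chow motives are contravariant, so that $CH^i(V)=\Hom(\one,\h(V)(i))$. The Betti realization is denoted by $H$. A motive is \emph{effective} if it is a direct summand of $\h(Y)$ for some smooth projective $Y$, possibly disconnected. Since $CH^0(Y)=H^0(Y)$,
\begin{equation}\label{EqEffective}
\Hom(\one,M)\longrightarrow H(M)\quad\text{is injective when $M$ is effective.}
\end{equation}
For $\alpha\colon M\to\h(V)(i)$ and $\beta\colon N\to\h(V)(j)$, we write $\alpha\cdot\beta\colon M\otimes N\to\h(V)(i+j)$ for their intersection product.

Finite-dimensional motives are stable under sums, summands, tensor products and duals. They include the motives of abelian varieties. A homologically trivial endomorphism of a finite-dimensional motive is nilpotent \cite[Proposition 7.5]{Kim05}. This gives the first lemma.

\begin{lemma}\label{LmmLift}
Let $M$ be finite-dimensional, and let $f\colon M\to N$ and $g\colon N\to M$ satisfy $H(gf)=\mathrm{id}$. Then $f$ identifies $M$ with a direct summand of $N$.
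\end{lemma}

\begin{proof}
The endomorphism $gf$ is unipotent, hence invertible.
\end{proof}

Let $\mathcal M$ be the category of summands of sums of Tate twists of motives of varieties satisfying the Lefschetz standard conjecture. It is stable under tensor products and duals, and it contains the motives of surfaces and of abelian varieties. On $\mathcal M$, homological and numerical equivalence agree. Hence $\mathcal M$ is semisimple modulo homological equivalence \cite{Jan92}. In particular, a morphism in $\mathcal M$ that is injective on cohomology has a left inverse modulo homological equivalence.

\begin{lemma}\label{LmmKernel}
Let $\varphi\colon M\to N$ be a morphism in $\mathcal M$, with $M$ finite-dimensional. There is a direct summand $M_0$ of $M$ with $H(M_0)=\ker H(\varphi)$ such that every $z\in\Hom(\one,M)$ with $\varphi z=0$ lies in $\Hom(\one,M_0)$.
\end{lemma}

\begin{proof}
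By semisimplicity there is $\psi\colon N\to M$ such that $u=\psi\varphi$ acts on $H(M)$ as a projector with kernel $\ker H(\varphi)$. Then $u^k(u-1)^k=0$ for some $k\geq1$. Choose a polynomial $P(s)$ congruent to $1$ modulo $s^k$ and to $0$ modulo $(s-1)^k$. Then $P(u)$ is idempotent, and we let $M_0$ be its image. If $\varphi z=0$, then $uz=0$, so $P(u)z=z$.
\end{proof}

\subsection{Admissible manifolds}

\begin{definition}\label{DefAdmissible}
The hyper-K\"ahler manifold $X$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(a)] It satisfies the Lefschetz standard conjecture, and $\h(X)$ is finite-dimensional.
\item[(b)] If $M$ is a direct summand of $\h(X)$ such that $H(M)$ is $G$-stable and has Hodge coniveau at least $i$, then $M(i)$ is effective.
\end{itemize}
\end{definition}

The following result is used only in case (3) of Proposition~\ref{PropAdmissible} and in the implication (iii)$\Rightarrow$(i) of Theorem B.

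\begin{theorem}[OpenAI \cite{OAI1,OAI2}]\label{ThmKS}
For every projective K3 surface $S$, the Kuga--Satake correspondence is algebraic, and the Hodge conjecture holds for all powers of $S$.
\end{theorem}

Say that $X$ \emph{comes from} a surface $S$ if two conditions hold: $\h(X)$ is a summand of a sum of Tate twists of the motives $\h(S^k)$, and there is a Hodge isomorphism from $T$ to the transcendental part of $H^2(S)$ respecting the quadratic forms up to a scalar. The variety $K_n(A)$ comes from $A$, and $S^{[n]}$ comes from $S$ \cite{dCM02,FV20}.

\begin{proposition}\label{PropAdmissible}
The manifold $X$ is admissible in each of the following cases.
\begin{itemize}
\item[(1)] The motive $\h(X)$ is finite-dimensional and the generalized Hodge conjecture is true.
\item[(2)] $X$ comes from an abelian surface $A$.
\item[(3)] $X$ comes from a K3 surface $S$ with finite-dimensional motive.
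\end{itemize}
\end{proposition}

Case (2) is an instance of the strong form of the generalized Hodge conjecture for powers of abelian surfaces; see \cite{Via20}, which builds on work of Abdulali and Hazama. We include an argument that treats (2) and (3) together.

\begin{proof}
The Hodge conjecture holds for powers of abelian surfaces \cite{MZ99}, and for powers of K3 surfaces by Theorem~\ref{ThmKS}. So in all three cases it holds for $X\times X$, and (a) follows.

Let $M$ be as in (b). By Lemma~\ref{LmmLift}, it suffices to exhibit $H(M)(i)$ as a summand of the cohomology of an effective motive, by means of algebraic maps.

In case (1), $H(M)$ lies in the image of the Gysin map from a smooth projective $Y$ of dimension $2n-i$. So $H(M)(i)$ is a summand of the Hodge structure $H^*(Y)$. The inclusion and the projection are algebraic by the Hodge conjecture.

In cases (2) and (3), let $K\neq0$ be the part of $H(M)$ of degree $2i+w$. The assumption on the coniveau says that $w\geq0$ and that the eigenvalues of $p-p'$ on $K$ lie in $\{-w,-w+2,\dots,w\}$. Use the usual coordinates $\lambda=(\lambda_1,\dots,\lambda_{\lfloor\delta/2\rfloor})$ for the weights of $G$, so that $p-p'$ acts by $2\lambda_1$. The highest weight of each irreducible constituent of $K_\C$ then satisfies
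\[
2|\lambda_1|\leq w,\qquad 2\lambda_1\equiv w\pmod 2.
\]
Call \emph{columns} the highest weights occurring in $\bigwedge^\bullet T_\C$. These are the weights $(1,\dots,1,0,\dots,0)$, including $0$, together with $(1,\dots,1,-1)$ when $\delta$ is even. Our weight $\lambda$ is a sum of $\lfloor w/2\rfloor$ columns and, if $w$ is odd, one highest weight of a spin or half-spin representation. Recall that a tensor product of irreducible representations contains the one whose highest weight is the sum of their highest weights.

In case (2), $G$ acts on $V=H^1(A)$ through $\Spin(H^2(A))=SL(V)$, compatibly with the Hodge structure. As $\delta\leq5$, the representation $V_\C$ contains the spin representation, or both half-spin representations. Hence $V_\C^{\otimes2}$ contains every column. It follows that $K$ is a summand of a sum of copies of $V^{\otimes w}$ as a rational representation of $G$. By (H1), $K(i)$ is then such a summand as a Hodge structure. The maps are algebraic by the Hodge conjecture for powers of $A$.

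In case (3), $w$ is even. Put $U=\bigoplus_j(\bigwedge^jT)(j-1)$, a Hodge structure of weight $2$. In the same way, $K(i)$ is a summand of a sum of copies of $U^{\otimes w/2}$, by algebraic maps. Let $B$ be the Kuga--Satake variety of $S$. The Kuga--Satake correspondence
\[
T(1)\longrightarrow\End H^1(B),\qquad a\longmapsto(c\mapsto ac\,a_0),
\]
is given by Clifford multiplication, with $a_0$ a fixed non-isotropic vector. Its antisymmetrized $j$-fold product is an injective algebraic map
\[
(\textstyle\bigwedge^jT)(j)\longrightarrow\End H^1(B)\cong H^1(B)^{\otimes2}(1).
\]
By semisimplicity it has an algebraic left inverse. Thus $U$ is, by algebraic maps, a summand of a sum of copies of $H^2(B\times B)$.
\end{proof}

\subsection{The transcendental motive}

Let $X$ be admissible. The subspace $T$ is the image of an algebraic projector on $H^*(X)$. By nilpotence, this projector lifts to an idempotent of $\h(X)$. Let $\tr$ be the image of any such lift, and let $x\colon\tr\to\h(X)$ be the inclusion.

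\begin{lemma}\label{LmmNoDivisor}
For every smooth projective variety $D$, we have $\Hom(\tr,\h(D)(-1))=0$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset X$ be a smooth complete intersection surface of ample divisors. Then $H^1(\Sigma)=0$, and by \cite{KMP07}
\[
\h(\Sigma)=\one\oplus\one(-1)^{\oplus\rho}\oplus\tr(\Sigma)\oplus\one(-2),
\]
where $\tr(\Sigma)$ realizes the transcendental part of $H^2(\Sigma)$. The morphism $\tr\to\tr(\Sigma)$ given by restriction is injective on cohomology. By semisimplicity and Lemma~\ref{LmmLift}, $\tr$ is a summand of $\tr(\Sigma)$.

We may assume $D$ connected. Since $\Sigma$ is regular,
\[
\Hom(\h(\Sigma),\h(D)(-1))=CH^1(\Sigma\times D)=CH^1(\Sigma)\oplus CH^1(D).
\]
Morphisms of the first kind factor through the projection to $\one(-1)^{\oplus\rho}$, and those of the second kind through the projection to $\one(-2)$. All of them vanish on $\tr(\Sigma)$.
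\end{proof}

\section{An equation satisfied by Voisin subvarieties}\label{SecEquation}

Let $Z\subset X$ be a Voisin subvariety of codimension $i$. Choose smooth projective models and morphisms
\[
B\xleftarrow{\ p\ }\widetilde Z\xrightarrow{\ \iota\ }X
\]
such that $\iota$ is birational onto $Z$, $\dim B=2n-2i$, and a general fiber $F$ of $p$ has constant cycle image in $X$.

\subsection{Restriction to a Voisin subvariety}

The next lemma holds for every $X$.

\begin{lemma}\label{LmmDescent}
We can write $\iota^*=p^*\circ\alpha+\beta\colon\h(X)\to\h(\widetilde Z)$, where $\alpha\colon\h(X)\to\h(B)$ is a morphism and $\beta$ factors through $\h(D)(-1)$ for some smooth projective $D$.
\end{lemma}

\begin{proof}
Let $\ell$ be an ample class on $\widetilde Z$ and let $e=\deg(\ell^i\cdot F)$. Define
\[
\alpha=\tfrac1e\,p_*\circ(\ell^i\cdot)\circ\iota^*,\qquad\beta=\iota^*-p^*\circ\alpha.
\]
View $\beta$ as a cycle on $X\times\widetilde Z$. For a general point $v\in\widetilde Z$, its restriction to $X\times\{v\}$ is
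\[
\iota(v)-\tfrac1e\,\iota_*\bigl(\ell^i\cdot p^{-1}(p(v))\bigr).
\]
This vanishes in $CH_0(X)$, because it has degree zero and is supported on a constant cycle subvariety. By the Bloch--Srinivas argument \cite{BS83}, $\beta$ is supported on $X\times D_0$ for a divisor $D_0\subset\widetilde Z$. Take for $D$ a resolution of $D_0$.
\end{proof}

Together with Lemma~\ref{LmmNoDivisor}, this gives:

\begin{corollary}\label{CorDescent}
If $X$ is admissible, then $\iota^*x=p^*x_B$, where $x_B=\alpha\circ x\colon\tr\to\h(B)$.
\end{corollary}

\subsection{Distinguished cycles}

\begin{definition}
We say that $X$ \emph{has distinguished cycles} if there are graded subalgebras $DCH^*(X^k)\subset CH^*(X^k)$, for $k\geq1$, with the following properties.
\begin{itemize}
\item They are stable under permutations of the factors, and under pull-back and push-forward along projections.
\item They contain the diagonal and the Chern classes of $X$.
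\item They map isomorphically onto the algebras of cycles modulo numerical equivalence.
\end{itemize}
\end{definition}

\begin{theorem}[Fu--Vial \cite{FV20}]\label{ThmFV}
Generalized Kummer varieties have distinguished cycles. So does $S^{[n]}$ when $S$ is a K3 surface whose Chow motive is of abelian type.
\end{theorem}

For the rest of this section, assume that $X$ is admissible and has distinguished cycles. Then every algebraic cohomology class on $X^k$ has a unique distinguished lift, and compositions of distinguished correspondences are distinguished. In particular, the distinguished lift of a projector is a projector. We use it to define $\tr$.

Let $T_r\subset\Sym^rT$ be the space of \emph{harmonic} tensors, that is, the kernel of contraction with $q$. Note that $\sigma^r\in T_r\otimes\C$. On $T$, the form $q(a,b)$ is proportional to $\int_Xab\,h^{2n-2}$, so it is algebraic. By semisimplicity, the dual tensor $\theta\in\Sym^2T$ is algebraic, and $T_r$ is the image of an algebraic projector of $T^{\otimes r}$. The distinguished lift of this projector defines a summand $\tr_r$ of $\tr^{\otimes r}$. Let
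\[
\mu_r\colon\tr_r\longrightarrow\h(X)
\]
be the restriction of the $r$-fold product $x\cdots x$. It is distinguished.

\begin{lemma}\label{LmmHarmonic}
Let $r+i=n+1$ with $r\geq1$. There is a class $P=\sum_kc_kh^{i-2k}\theta^k\in H^{2i}(X)$, with $c_k\in\Q$ and $c_0=1$, such that $P\cdot y=0$ in $H^*(X)$ for all $y\in T_r$.
\end{lemma}

\begin{proof}
Let $\nabla^2$ be the Laplace operator defined by $q$ on $\Sym(T\oplus\Q h)$. For $y\in T_r$,
\[
\nabla^2(h^a\theta^ky)=a(a-1)q(h)\,h^{a-2}\theta^ky+2k(2k+2r+\delta-2)\,h^a\theta^{k-1}y.
\]
Define the $c_k$ recursively by
\[
(2k+2)(2k+2r+\delta)\,c_{k+1}=-(i-2k)(i-2k-1)\,q(h)\,c_k.
\]
Then $Py$ is harmonic of degree $n+1$. Over $\C$, harmonic tensors are linear combinations of powers of isotropic vectors. By (H2), $Py$ maps to zero in $H^*(X)$.
\end{proof}

\begin{proposition}\label{PropEquation}
Every Voisin subvariety $Z$ of codimension $i$ satisfies
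\[
\mu_{n-i+1}\cdot Z=0\quad\text{in }\Hom(\tr_{n-i+1},\h(X)(i)).
\]
\end{proposition}

\begin{proof}
Put $r=n-i+1$ and let $\widetilde P\in DCH^i(X)$ lift the class $P$ of Lemma~\ref{LmmHarmonic}. The morphism $\widetilde P\cdot\mu_r$ is distinguished and homologically trivial. Hence it is zero.

By Corollary~\ref{CorDescent}, $\iota^*\mu_r=p^*\mu_B$ for some $\mu_B\colon\tr_r\to\h(B)$. The projection formula gives
\[
0=p_*\iota^*(\widetilde P\cdot\mu_r)=(p_*\iota^*\widetilde P)\cdot\mu_B.
\]
Here $p_*\iota^*\widetilde P\in CH^0(B)=\Q$ is the degree of $\iota^*P$ on $F$. By Corollary~\ref{CorDescent} again, the classes in $T$ vanish on $F$, and so does $\theta$. This degree is therefore $\int_F\iota^*h^i>0$.

Thus $\mu_B=0$, and $\mu_r\cdot Z=\iota_*\iota^*\mu_r=0$.
\end{proof}

\section{Proof of Theorem A}\label{SecA}

\begin{theorem}\label{ThmDistinguished}
Suppose that $X$ is admissible and has distinguished cycles. Then $C^i(X)\subset DCH^i(X)$ for all $i$. Consequently, the cycle class map is injective on the subring generated by divisors, Chern classes and Voisin subvarieties.
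\end{theorem}

\begin{proof}
Let $Z$ be a Voisin subvariety of codimension $i$ and put $r=n-i+1$. By duality, multiplication by $\mu_r$ defines a morphism
\[
\varphi\colon\h(X)(i)\longrightarrow\tr_r^\vee\otimes\h(X)(i).
\]
Proposition~\ref{PropEquation} says that $\varphi Z=0$. Let $Z'\in DCH^i(X)$ be the distinguished cycle homologous to $Z$. Then $\mu_r\cdot Z'$ is distinguished and homologous to $\mu_r\cdot Z=0$. So $\varphi Z'=0$ as well.

Up to the Tate twist, the kernel of $H(\varphi)$ is
\[
K_r=\{y\in H^*(X):\ T_r\cdot y=0\}.
\]
By (H1) this is a $G$-stable Hodge substructure. It is annihilated by $\sigma^r$. If $p\leq i-1$, then $r\leq n-p$, so $\sigma^r$ is injective on $H^{p,p'}(X)$ by (H3). Hence $K_r$ has Hodge coniveau at least $i$.

Let $M_0\subset\h(X)(i)$ be the summand given by Lemma~\ref{LmmKernel}. It is effective, because $X$ is admissible. The cycle $Z-Z'$ lies in $\Hom(\one,M_0)$ and is homologically trivial. By \eqref{EqEffective}, $Z=Z'$.

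Finally, Chern classes are distinguished by definition. Divisors are distinguished because $H^1(X)=0$, so that $CH^1(X)$ injects into cohomology. The subring in the statement is thus contained in $DCH^*(X)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The variety $K_n(A)$ is admissible by Proposition~\ref{PropAdmissible}(2). It has distinguished cycles by Theorem~\ref{ThmFV}. Apply Theorem~\ref{ThmDistinguished}.
\end{proof}

\begin{remark}
The same proof applies to $S^{[n]}$ when $S$ is a Kummer surface, without any use of Theorem~\ref{ThmKS}.
\end{remark}

\section{Hilbert schemes of K3 surfaces}\label{SecB}

Let $S$ be a projective K3 surface. We recall the following from \cite{BV04}. All points on rational curves of $S$ have the same class $o\in CH_0(S)$. The group $CH^1(S)$ is spanned by rational curves. The surface is covered by a one-parameter family of curves of geometric genus one.

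Let $\pi\in CH^2(S\times S)$ be the projector onto $\tr(S)$. It is obtained from the diagonal by subtracting $o\times S$, $S\times o$ and the projector onto the N\'eron--Severi group. It is symmetric, and $\pi_*(s)=s-o$ for every point $s$.

\subsection{Weighted constant cycle surfaces}

For positive integers $a,b$, put
\[
\gamma_{a,b}=\tfrac ba\,S\times o+\tfrac ab\,o\times S-\pi\ \in CH^2(S\times S).
\]

\begin{lemma}\label{LmmGamma}
The class $\gamma_{a,b}$ is a linear combination of surfaces in $S\times S$ all of whose points $(s,s')$ satisfy
\begin{equation}\label{EqWeighted}
as+bs'=(a+b)\,o\quad\text{in }CH_0(S).
\end{equation}
\end{lemma}

\begin{proof}
Take a genus one fibration $E\to C$ with a generically finite morphism $f\colon E\to S$. After a base change, it has a section that $f$ maps into a rational curve. Use this section as the origin of the fibers, and let $\Gamma$ be the closure of the image of
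\[
E\dashrightarrow S\times S,\qquad u\longmapsto\bigl(f(bu),f(-au)\bigr).
\]
The group law shows that \eqref{EqWeighted} holds at a general point of $\Gamma$. It then holds at all points by specialization. The two projections of $\Gamma$ have degrees $c,c'>0$. For general $s$ and $s'$, relation \eqref{EqWeighted} gives
\[
\Gamma_*s=c\bigl(o-\tfrac ab(s-o)\bigr),\qquad \Gamma^*s'=c'\bigl(o-\tfrac ba(s'-o)\bigr).
\]
By the first formula and \cite{BS83}, the cycle $\Gamma-c\,(S\times o-\tfrac ab\pi)$ is supported on $D\times S$ for a curve $D\subset S$. As $S$ is regular, we obtain
\[
\Gamma=c\,\bigl(S\times o-\tfrac ab\pi\bigr)+\zeta\times S+\nu,
\]
where $\zeta\in CH_0(S)$ and $\nu$ is a linear combination of products of two curves. The second formula now reads
\[
\zeta=c'o+\bigl(\tfrac{ca}b-\tfrac{c'b}a\bigr)(s'-o).
\]
The class $\zeta$ does not depend on $s'$, whereas $s'-o$ does, by Mumford's theorem. Hence $c'=ca^2/b^2$ and $\zeta=c'o$. Therefore
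\[
\Gamma=\tfrac{ca}b\,\gamma_{a,b}+\nu.
\]
The cycle $\nu$ is a linear combination of products of rational curves, and these also satisfy \eqref{EqWeighted}.
\end{proof}

\subsection{Proof of Theorem B}

The implication (i)$\Rightarrow$(ii) is clear.

\begin{proof}[Proof of (ii)$\Rightarrow$(iii)]
Put $m=24$. Since $n\geq1176=1+2+\dots+48$, there are pairwise distinct positive integers $a_1,\dots,a_m,b_1,\dots,b_m$ with sum $n$. On $S^m\times S^m$, with coordinates $(s_k,s'_l)$, consider the determinant
\[
z=\det\bigl(\mathrm{pr}_{k,l}^*\,\gamma_{a_k,b_l}\bigr)_{1\leq k,l\leq m}\ \in CH_{2m}(S^{2m}).
\]
By Lemma~\ref{LmmGamma}, $z$ is a linear combination of subvarieties on which
\begin{equation}\label{EqSum}
\textstyle\sum_ka_ks_k+\sum_lb_ls'_l=n\,o\quad\text{in }CH_0(S).
\end{equation}

We first remove the weights. Let $\rho_a$ be the automorphism of $\h(S)$ that is $a^{-1}$ on the summand of degree $0$, is $a$ on the summand of degree $4$ defined by $o$, and is the identity in degree $2$. Then $\gamma_{a,b}=(\rho_a\otimes\rho_b)\gamma_{1,1}$. So $z$ is the image, under an automorphism of $\h(S^{2m})$, of
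\[
z_1=\det\bigl(\mathrm{pr}_{k,l}^*\,\gamma_{1,1}\bigr).
\]
As a self-correspondence of $S^m$, the cycle $z_1/m!$ is the composition of $\gamma_{1,1}^{\otimes m}$ with the antisymmetrizer. The cohomology of $S$ is even, and $\gamma_{1,1}$ acts on it with rank at most $23$. Hence $z_1$ and $z$ are homologically trivial.

Let $I\subset S^{2m}\times S^{[n]}$ be the incidence correspondence of subschemes with associated cycle $\sum a_ks_k+\sum b_ls'_l$. It has dimension $n+2m$. Because the parts of this partition of $n$ are distinct, the map
\[
I_*\colon CH_{2m}(S^{2m})\longrightarrow CH_n(S^{[n]})
\]
is injective, by the theorem of de Cataldo and Migliorini \cite{dCM02}.

By \eqref{EqSum} and the refined intersection product, $I_*z$ is represented by an $n$-cycle supported on subschemes whose class in $CH_0(S)$ is $n\,o$. Two subschemes with the same class in $CH_0(S)$ have the same class in $CH_0(S^{[n]})$ \cite{MZ20}. Thus $I_*z\in C^n(S^{[n]})$.

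This cycle is homologically trivial, so (ii) gives $I_*z=0$. It follows that $z=0$, and then that $z_1=0$. Composing $z_1$ with $\pi^{\otimes m}$, we find $\bigwedge^{m}\tr(S)=0$. Hence $\h(S)$ is finite-dimensional.
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(i)]
By Theorem~\ref{ThmKS}, there is a morphism from $\tr(S)$ to the motive of an abelian variety that is injective on cohomology. By semisimplicity and Lemma~\ref{LmmLift}, $\h(S)$ is of abelian type. So $S^{[n]}$ has distinguished cycles, by Theorem~\ref{ThmFV}. It is admissible by Proposition~\ref{PropAdmissible}(3). We conclude by Theorem~\ref{ThmDistinguished}.
\end{proof}

\section{Arbitrary hyper-K\"ahler manifolds}\label{SecC}

In this section we do not assume that $X$ has distinguished cycles.

\subsection{Proof of Theorem C (i)}

We use the Hodge realization $R\Gamma$ of Chow motives, with values in the derived category of polarizable mixed $\Q$-Hodge structures \cite{Bei86,Hub00}. It is a tensor functor, and it sends $\h(V)(j)$ to $R\Gamma(V)(j)[2j]$. In the target, $\Ext^k$ vanishes for $k\geq2$, so $R\Gamma(V)\cong\bigoplus_kH^k(V)[-k]$. The class of a homologically trivial cycle $z\in CH^i(X)$ lies in
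\[
\Ext^1(\Q,H^{2i-1}(X)(i))=J^{2i-1}(X)\otimes\Q,
\]
and it is the Abel--Jacobi invariant of $z$.

\begin{proof}[Proof of Theorem C (i)]
Choose a morphism $x\colon T[-2]\to R\Gamma(X)$ inducing the inclusion of $T$. For every smooth projective $D$,
\[
\Hom\bigl(T[-2],R\Gamma(D)(-1)[-2]\bigr)=\Hom\bigl(T,H^0(D)(-1)\bigr)=0.
\]
Let $Z$ be a Voisin subvariety of codimension $i$. By Lemma~\ref{LmmDescent}, $\iota^*x=p^*x_B$ for some $x_B\colon T[-2]\to R\Gamma(B)$.

Put $s=2n-2i+1=\dim B+1$. Since $H^{2s}(B)=H^{2s-1}(B)=0$, the $s$-fold product
\[
x_B^s\colon T^{\otimes s}[-2s]\longrightarrow R\Gamma(B)
\]
is zero. By the projection formula, $x^s\cdot Z=0$. So $x^s\cdot z=0$ for all $z\in C^i(X)$.

When $z$ is homologically trivial, this says that its Abel--Jacobi invariant is killed by the map on $\Ext^1(\Q,-)$ induced by cup product:
\[
H^{2i-1}(X)(i)\longrightarrow\Hom\bigl(T^{\otimes s},H^{2i-1+2s}(X)(i)\bigr).
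\]
This morphism is injective. Indeed, $s=2n-(2i-1)$, and any $a\in T$ with $q(a)\neq0$ satisfies the hard Lefschetz theorem by (H2). It is split, as an injection of polarizable pure Hodge structures. The Abel--Jacobi invariant of $z$ therefore vanishes.
\end{proof}

\subsection{Proof of Theorem C (ii)}

By Proposition~\ref{PropAdmissible}(1), it is enough to prove the following.

\begin{theorem}\label{ThmLagrangian}
Conjecture~\ref{ConjLag} holds for every admissible $X$.
\end{theorem}

\begin{proof}
Let $Z$ and $Z'$ be homologous constant cycle subvarieties of dimension $n$. We do not know in advance that their points have the same class, so we treat the difference as a second unknown.

Let $\xi,\xi'\colon\tr\to\one$ be the restrictions of $x$ to a point of $Z$ and to a point of $Z'$. They are zero on cohomology for degree reasons. We also regard them as morphisms to $\h(X)$, through the unit $\one\to\h(X)$. Corollary~\ref{CorDescent}, with $B$ a point, gives
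\[
(x-\xi)\cdot Z=0,\qquad(x-\xi')\cdot Z'=0.
\]
In particular $T\cdot[Z]=0$ in cohomology. Subtracting the two equations, we get
\begin{equation}\label{EqDifference}
(x-\xi')\cdot(Z-Z')-(\xi-\xi')\otimes Z=0.
\end{equation}
Consider the morphism
\[
\varphi\colon\h(X)(n)\oplus\tr^\vee\longrightarrow\tr^\vee\otimes\h(X)(n)
\]
given by multiplication by $x-\xi'$ on the first summand and by $-\mathrm{id}\otimes Z$ on the second. By \eqref{EqDifference}, it annihilates the homologically trivial cycle $(Z-Z',\xi-\xi')$.

The kernel of $H(\varphi)$ consists of the pairs $(y,\eta)\in H^*(X)(n)\oplus T^\vee$ such that
\[
a\cdot y=\eta(a)[Z]\quad\text{for all }a\in T.
\]
We claim that $\eta=0$ for every such pair. Otherwise the kernel surjects onto the simple Hodge structure $T^\vee$. After extending scalars to $\C$, it then contains a pair of pure Hodge type with $\eta(\sigma)=1$ and $y\in H^{n-2,n}(X)$. For this pair, $\sigma y=[Z]$ and $\sigma^2y=\sigma[Z]=0$. By (H3), $y=0$. This contradicts $[Z]\neq0$ and proves the claim.

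The kernel is thus $K_1(n)\oplus0$, where $K_1=\{y:T\cdot y=0\}$. As in Section~\ref{SecA}, $K_1$ is $G$-stable and has coniveau at least $n$.

Let $M_0$ be the summand given by Lemma~\ref{LmmKernel}. Its projection to $\h(X)(n)$ is injective on cohomology. By semisimplicity and Lemma~\ref{LmmLift}, it identifies $M_0$ with a summand of $\h(X)(n)$ whose cohomology is $K_1(n)$. So $M_0$ is effective, and \eqref{EqEffective} gives $Z-Z'=0$.
\end{proof}

\begin{corollary}\label{CorModuli}
Conjecture~\ref{ConjLag} holds for the following manifolds.
\begin{itemize}
\item[(a)] O'Grady's sixfolds obtained as resolutions of moduli spaces of sheaves on an abelian surface.
\item[(b)] Smooth projective moduli spaces of stable sheaves on a K3 surface with finite-dimensional motive, and O'Grady's ten-dimensional resolutions for such a surface.
\end{itemize}
\end{corollary}

\begin{proof}
In each case $T$ is the transcendental part of the second cohomology of the surface. The motive of the manifold is generated by that of the surface: see \cite{Flo23} for (a), and \cite{Bul20,FFZ21} for (b). Apply Proposition~\ref{PropAdmissible} and Theorem~\ref{ThmLagrangian}. Only case (b) uses Theorem~\ref{ThmKS}.
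\end{proof}

\end{document}
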